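\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SB}{\Sigma_{\rm Bohl}}
\newcommand{\SSS}{\Sigma_{\rm SS}}
\newcommand{\ub}{\overline\beta}
\newcommand{\lb}{\underline\beta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A complete spectral theorem for the Bohl spectrum]{A complete spectral theorem for the Bohl spectrum of linear nonautonomous differential equations}
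\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which Lyapunov, Bohl and Sacker--Sell spectra can occur together for a linear nonautonomous differential equation on a half line. The result holds in every dimension $d\ge2$, for bounded and for locally integrable coefficients. In particular, a set with $k$ components, $k_1$ of which are not closed, is a Bohl spectrum if and only if $1\le k+k_1\le d$. We also describe how the Bohl spectrum of a solution can depend on its initial value. Finally, we show that the bounded systems whose Bohl and Sacker--Sell spectra coincide do not form a Borel set, so no Borel criterion for coincidence exists.
\end{abstract}

\maketitle

\section{Introduction}

Exponential growth in a linear nonautonomous differential equation can be measured with different degrees of uniformity. Lyapunov exponents follow one solution from a fixed initial time. The spectrum of R.J.~Sacker and G.R.~Sell \cite{SS} rests on estimates that are uniform both in the initial time and in the solution. The exponents of P.~Bohl \cite{Bohl} are uniform in the initial time only, and they attach a closed interval to each solution.

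T.S.~Doan, K.J.~Palmer and M.~Rasmussen \cite{DPR} called the union of these intervals the Bohl spectrum. Their Spectral Theorem states that in dimension $d$ it has at most $d$ components, with an associated filtration. They also showed that it need not be closed and can be smaller than the Sacker--Sell spectrum, and they asked for necessary and sufficient conditions for the two spectra to agree.

A.~Czornik, K.~Kitzing and S.~Siegmund proved the Spectral Theorem for bounded difference equations and identified the closure of the Bohl spectrum with the spectrum of a weak form of dichotomy \cite{CKS1}. They also showed that the systems with an exponential dichotomy form the interior of the set of systems with such a weak dichotomy \cite{CKS2}. The earlier work closest to ours concerns inverse problems for bounded systems. E.A.~Barabanov and A.V.~Konyukh \cite{BK94} characterized the upper Bohl exponent as a function of the initial value, and Barabanov \cite{Bar} studied the sets of values of the lower and upper Bohl exponents; see also \cite{BK01}. The use of $G_\delta$ sets and analytic sets in this subject comes from their work, and those of our statements that involve only the Bohl exponents of bounded systems may overlap with it. Our contribution is the joint description of all three spectra, without a boundedness assumption.

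We sharpen the Spectral Theorem to a necessary and sufficient condition. Theorem~\ref{main} lists all possible combinations of the Lyapunov exponents, their multiplicities, the Bohl intervals of the solutions having each Lyapunov exponent, and the Sacker--Sell spectrum. For the last two spectra as sets, the answer is a count (Corollary~\ref{count}). Each component of the Bohl spectrum uses one dimension, and a second one if it is not closed. One more is used by each Sacker--Sell interval, other than $[-\infty,\infty]$, that meets the Bohl spectrum in a closed proper subset. The total must not exceed $d$. The only other restriction is that the Bohl spectrum lies in the Sacker--Sell spectrum and meets each of its components.

Our construction prescribes the Bohl interval of every single solution. This gives an exact description of the map from initial values to Bohl intervals for planar systems and for bounded regular systems. For all bounded systems it gives a description up to sets of codimension at least one (Theorem~\ref{pointwise}). We do not describe the map on these exceptional sets, and we show by an example that such a description would have to involve metric conditions.

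The coincidence problem of \cite{DPR} has a negative answer in the following sense. Every analytic subset of $\R$ is the set of parameters $\mu$ for which the two spectra of some bounded planar system $\dot x=(A(t)+\mu Q(t))x$, with $Q(t)\to0$, coincide (Theorem~\ref{analytic}). Hence no Borel condition on the coefficients is equivalent to coincidence.

Section~\ref{sec2} recalls the three spectra. We derive restrictions on them in Section~\ref{sec3} and construct systems with prescribed spectra in Section~\ref{sec4}. The classification is proved in Section~\ref{sec5}, and Section~\ref{sec6} treats the coincidence problem.

\section{Lyapunov, Bohl and Sacker--Sell spectrum}\label{sec2}

Throughout, $d\ge2$, and $X$ is the fundamental matrix, with $X(0)$ the identity, of
\begin{equation}\label{sys}
\dot x=A(t)x\,,\qquad A:\R_0^+\to\R^{d\times d}\ \text{ locally integrable}.
\end{equation}
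The system is \emph{bounded} if $A\in L^\infty$. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum norm. Intervals and closedness refer to $\oR=[-\infty,\infty]$. The set $\cI$ of nonempty closed intervals is identified with the compact space $\{(a,b)\in\oR^2:a\le b\}$. A subset of a Polish space is \emph{analytic} if it is empty or a continuous image of $\N^\N$. Borel images of Borel sets are analytic, and $\R$ has analytic subsets that are not Borel \cite{Kec}.

\begin{definition}[Lyapunov and Bohl spectrum]
For $\xi\ne0$, let $\chi(\xi):=\limsup_{t\to\infty}\frac1t\ln\|X(t)\xi\|$ and
\[
\lb(\xi):=\liminf_{t-s\to\infty}\frac1{t-s}\ln\frac{\|X(t)\xi\|}{\|X(s)\xi\|}\,,\qquad
\ub(\xi):=\limsup_{t-s\to\infty}\frac1{t-s}\ln\frac{\|X(t)\xi\|}{\|X(s)\xi\|}\,.
\]
The values of $\chi$ are the \emph{Lyapunov exponents}. The \emph{Bohl interval} of $\xi$ is $\Sigma_\xi:=[\lb(\xi),\ub(\xi)]$, and the \emph{Bohl spectrum} is $\SB:=\bigcup_{\xi\neq0}\Sigma_\xi$.
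\end{definition}

This agrees with the definition in \cite[Section~3]{DPR}, and clearly $\chi(\xi)\in\Sigma_\xi$. There are finitely many Lyapunov exponents $\lambda_1<\dots<\lambda_p$ in $\oR$, and the spaces $V_j:=\{0\}\cup\{\chi\le\lambda_j\}$ form the \emph{Lyapunov filtration} $\{0\}=V_0\subsetneq\dots\subsetneq V_p=\R^d$. We put
\[
d_j:=\dim V_j-\dim V_{j-1}\,,\qquad L_j:=V_j\setminus V_{j-1}\,,\qquad \cF_j:=\{\Sigma_\xi:\xi\in L_j\}\subset\cI\,,
\]
and call $d_j$ the \emph{multiplicity} and $\cF_j$ the \emph{Bohl family} of $\lambda_j$. A bounded system is \emph{regular} if $\frac1t\ln\det X(t)\to\sum_jd_j\lambda_j$. In that case $\chi(\xi)$ is a limit for every $\xi\ne0$ \cite{Adr,BP}.

For $\gamma\in\R$, a subspace $U$ is \emph{$\gamma$-stable}, respectively \emph{$\gamma$-unstable}, if there are $K,\alpha>0$ such that for all $\xi\in U$ and $t\ge s\ge0$,
\[
\|X(t)\xi\|\le Ke^{(\gamma-\alpha)(t-s)}\|X(s)\xi\|\,,\quad\text{resp.}\quad
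\|X(t)\xi\|\ge \tfrac1Ke^{(\gamma+\alpha)(t-s)}\|X(s)\xi\|\,.
\]
A direct sum $\bigoplus U_i$ is \emph{uniform} if there is a $K$ with $\sum\|X(t)\xi_i\|\le K\|X(t)\sum\xi_i\|$ for all $\xi_i\in U_i$ and $t\ge0$. Both $\gamma$-stability and $\gamma$-instability pass to uniform sums. In these terms, the usual definition by projectors reads as follows.

\begin{definition}[Sacker--Sell spectrum]
System \eqref{sys} has an \emph{exponential dichotomy with growth rate} $\gamma\in\R$ if $\R^d$ is the uniform sum of a $\gamma$-stable and a $\gamma$-unstable subspace. It has one with growth rate $\infty$ (resp.\ $-\infty$) if $\R^d$ is $\gamma$-stable (resp.\ $\gamma$-unstable) for some $\gamma\in\R$. The \emph{Sacker--Sell spectrum} $\SSS\subset\oR$ consists of the growth rates for which there is no exponential dichotomy.
\end{definition}

By decomposing $\xi$, we see that for $\gamma\in\R\setminus\SSS$ there are $K,\alpha>0$ with
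\begin{equation}\label{peak}
\|X(t)\xi\|\le Ke^{(\gamma-\alpha)(t-s)}\|X(s)\xi\|+Ke^{-(\gamma+\alpha)(s'-t)}\|X(s')\xi\|
\end{equation}
for all $\xi$ and $0\le s\le t\le s'$. We use the following known result \cite{Ras,KR}; for the free choice of the complement, see also \cite[Lecture~2]{Cop}.

\begin{theorem}[Sacker--Sell Spectral Theorem]\label{ss}
The set $\SSS$ is a union of disjoint closed intervals $J_1<\dots<J_\nu$, and there is a filtration $\{0\}=W_0\subsetneq\dots\subsetneq W_\nu=\R^d$ with the following property. If exactly $i$ of the intervals lie to the left of $\gamma\in\R\setminus\SSS$, then $W_i$ is $\gamma$-stable, every complement $W'$ of $W_i$ is $\gamma$-unstable, and $W_i\oplus W'$ is uniform.
\end{theorem}

It follows that $\Sigma_\xi\subset J_i$ for $\xi\in W_i\setminus W_{i-1}$. Thus $\SB\subset\SSS$, and each $W_i$ is one of the spaces $V_j$.

\section{Restrictions on the spectra}\label{sec3}

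We start with individual solutions. Part (i) below goes back to \cite{BK94}, and (ii) is a variant of a lemma in \cite[Section~5]{DPR}.

\begin{lemma}\label{basic}
The following statements hold for \eqref{sys}.
\begin{itemize}
\item[(i)] $\Sigma_{c\xi}=\Sigma_\xi$ for $c\ne0$, and $\{\ub\ge q\}$ and $\{\lb\le q\}$ are $G_\delta$ sets for all $q\in\R$.
\item[(ii)] If $\liminf_{t\to\infty}\frac1t\ln\|X(t)\xi\|>\lambda_i$, in particular if $\lb(\xi)>\lambda_i$, then $\Sigma_{\xi+\eta}=\Sigma_\xi$ for all $\eta\in V_i$.
\item[(iii)] If $d_j=1$ and $\cF_j$ has more than one member, then $j\ge2$ and every member of $\cF_j$ contains $\lambda_{j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim is clear. We have
\[
\{\ub\ge q\}=\bigcap_{n\in\N}\ \bigcup_{t-s>n}\big\{\xi:\|X(t)\xi\|>e^{(q-1/n)(t-s)}\|X(s)\xi\|\big\}\,,
\]
and similarly for $\lb$.

(ii) The positive continuous function $\|X(t)(\xi+\eta)\|/\|X(t)\xi\|$ tends to $1$, so its logarithm is bounded.

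(iii) For each $\xi\in L_j$, we have $L_j=\{c\xi+\eta:c\ne0,\ \eta\in V_{j-1}\}$. By (i) and (ii), we must have $j\ge2$ and $\lb(\xi)\le\lambda_{j-1}<\lambda_j\le\ub(\xi)$.
\end{proof}

The next condition ties a finite union $S$ of closed intervals to the data $\lambda_j,d_j,\cF_j$.

\medskip\noindent\textbf{Condition (R).} Every component $J\ne\oR$ of $S$ has at least one of these properties:
\begin{itemize}
\item[(a)] $J\in\cF_j$ for some $j$;
\item[(b)] $J$ contains some $\lambda_j$ with $d_j\ge2$;
\item[(c)] for some $j\ge2$, a point of $J$ lies in all members of $\cF_{j-1}\cup\cF_j$.
\end{itemize}

\begin{proposition}\label{rigid}
Condition (R) holds for \eqref{sys} with $S=\SSS$. More precisely, if (b) and (c) fail for a component $J\neq\oR$, then $\cF_j=\{J\}$ for some $j$.
\end{proposition}

For bounded systems this is essentially Bylov's theorem on integral separation \cite{Adr}. The point of the proof is that a growth bound on one side suffices.

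\begin{proof}
Let $J=J_i$, and let $j_0,\dots,j_1$ be the indices with $\lambda_j\in J$, so that $W_{i-1}=V_{j_0-1}$ and $W_i=V_{j_1}$. Suppose that (b) and (c) fail. For these indices we then have $d_j=1$, and Lemma~\ref{basic}~(iii) gives $\cF_j=\{I_j\}$. Consecutive intervals $I_j$ are disjoint, so $I_{j_0}<\dots<I_{j_1}$. Choose $\xi_j\in L_j$, and let $U$ be the span of $\xi_{j_0},\dots,\xi_{j_1}$. Since $J\ne\oR$, Theorem~\ref{ss} shows that
\begin{equation}\label{oneside}
U\text{ is $\gamma_0$-stable or $\gamma_0$-unstable for some }\gamma_0\in\R\,.
\end{equation}

\noindent\emph{Step 1. The line $\R\xi_j$ is $\gamma$-stable for real $\gamma>\max I_j$, and $\gamma$-unstable for real $\gamma<\min I_j$.} Let $f(t):=\ln\|X(t)\xi_j\|$. By the definition of the Bohl exponents, there is a $T$ such that the required one-sided estimate of $f(t)-f(s)$ holds for $t-s\ge T$. By \eqref{oneside}, the increments of $f$ over intervals of length at most $T$ are bounded on one side. If this is the required side, we are done. Otherwise, for $0\le t-s\le T$, write
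\[
f(t)-f(s)=\big[f(t+T)-f(s)\big]-\big[f(t+T)-f(t)\big]\,.
\]
The first bracket is bounded on the required side and the second on the opposite side, which proves the claim.

\noindent\emph{Step 2. If $U'\subset U$ is $\gamma$-stable and $U''\subset U$ is $\gamma$-unstable, then $U'\oplus U''$ is uniform.} Take common constants $K,\alpha$, and $T>0$ with $K^{-1}e^{\alpha T}-Ke^{-\alpha T}\ge1$. Let $s\ge T$, $\xi'\in U'$ and $\xi''\in U''$ with $\|X(s)\xi'\|=\|X(s)\xi''\|=1$. Then
\[
\|X(s+T)(\xi'+\xi'')\|\ge e^{\gamma T}\quad\text{and}\quad\|X(s-T)(\xi'+\xi'')\|\ge e^{-\gamma T}\,.
\]
By \eqref{oneside}, one of the left-hand sides is at most a fixed multiple of $\|X(s)(\xi'+\xi'')\|$. So the angle between $X(s)U'$ and $X(s)U''$ is bounded away from zero for $s\ge T$, and by continuity for all $s\ge0$.

\noindent\emph{Step 3.} Apply Steps 1 and 2 with $\gamma$ between $I_j$ and $I_{j+1}$. Downward induction on $j$ shows that $\R\xi_j\oplus\dots\oplus\R\xi_{j_1}$ is uniform. If $W'$ is a complement of $W_i$, then by Theorem~\ref{ss}, the sum
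\[
\R^d=W_{i-1}\oplus\R\xi_{j_0}\oplus\dots\oplus\R\xi_{j_1}\oplus W'
\]
is uniform as well. For a real $\gamma\in J\setminus\bigcup I_j$, every summand would be $\gamma$-stable or $\gamma$-unstable, contradicting $\gamma\in\SSS$. Hence $J\cap\R\subset\bigcup I_j\subset J$. As the $I_j$ are closed and disjoint, $j_0=j_1$ and $I_{j_0}=J$.
\end{proof}

\section{Systems with prescribed spectra}\label{sec4}

All three spectra depend only on the norms $\xi\mapsto\|X(t)\xi\|$, up to a bounded factor. We therefore construct norms instead of coefficients.

\begin{lemma}\label{norms}
Let $N_t$, $t\ge0$, be norms on $\R^d$ such that $N_t(x)$ is continuous in $(t,x)$. Then there are a system \eqref{sys} with $A\in C^\infty$ and a constant $K$ such that
\[
K^{-1}N_t(\xi)\le\|X(t)\xi\|\le KN_t(\xi)\quad\text{for all }t\ge0,\ \xi\in\R^d\,.
\]
If the functions $t\mapsto\ln N_t(x)$, $x\ne0$, have a common Lipschitz constant, then $A$ can be chosen bounded.
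\end{lemma}

\begin{proof}
Choose $0=t_0<t_1<\dots\to\infty$ with $\frac12\le N_t/N_{t_k}\le2$ on $[t_k,t_{k+1}]$, equally spaced in the Lipschitz case. By John's ellipsoid theorem, there are matrices $Y_k$ with $N_{t_k}(x)\le\|Y_kx\|\le\sqrt d\,N_{t_k}(x)$. After multiplying them successively on the left by orthogonal matrices, we have $Y_{k+1}Y_k^{-1}=e^{M_k}$ with $M_k$ symmetric and $\|M_k\|\le\ln(2\sqrt d)$. Fix a smooth $\sigma:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and put
\[
X(t):=Y_0^{-1}\exp\Big(\sigma\big(\tfrac{t-t_k}{t_{k+1}-t_k}\big)M_k\Big)Y_k\quad\text{for }t\in[t_k,t_{k+1}]\,.
\]
Then $A:=\dot XX^{-1}$ has the stated properties.
\end{proof}

The second lemma is a classical fact about upper limits of continuous functions. We include a proof.

\begin{lemma}\label{approx}
Let $Z$ be a metric space and $\lambda\in\oR$. Let $l,u:Z\to\oR$ satisfy $l\le\lambda\le u$, and let $\{u\ge q\}$ and $\{l\le q\}$ be $G_\delta$ sets for all $q\in\R$. Then there are continuous $g_n:Z\to\oR$ with $\liminf g_n=l$ and $\limsup g_n=u$.
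\end{lemma}

\begin{proof}
Identify $\oR$ with $[0,1]$ by an increasing homeomorphism. Fix a continuous $h:\R\to[0,1]$ with compact support and $h=1$ on $[0,1]$. For an open set $O$ and $k\in\N$, put $h_{O,k}(z):=h\big(\max\{1,1/\dist(z,Z\setminus O)\}-k\big)$ on $O$, and $h_{O,k}:=0$ elsewhere. These functions are continuous. At each point of $O$, only finitely many of them are nonzero and at least one equals $1$.

For dyadic $q\in[0,1]$, write $\{u\ge q\}=\bigcap_nO_{q,n}$ with decreasing open sets. For $q\in2^{-n}\mathbb Z\cap[0,1]$, let $O(q,n)$ be the intersection of the $O_{q',n}$ with $q'\in2^{-n}\mathbb Z\cap[0,q]$. Arrange the functions $q\,h_{O(q,n),k}$, indexed by the triples $(n,q,k)$, in a sequence $(u_i)$. Let $q$ be dyadic. If $q\le u(z)$, then $u_i(z)=q$ for infinitely many $i$. If $q>u(z)$, then for large $n$, the point $z$ lies in no $O(q'',n)$ with $q''\ge q$, so $u_i(z)\ge q$ for only finitely many $i$. Hence $\limsup u_i=u$.

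In the same way, $l=\liminf l_i$ with continuous $l_i$. Now interleave the sequences $\max\{u_i,\lambda\}$ and $\min\{l_i,\lambda\}$.
\end{proof}

\begin{definition}[Admissible map]
Let $\lambda_1<\dots<\lambda_p$ in $\oR$ and a filtration $\{0\}=V_0\subsetneq\dots\subsetneq V_p=\R^d$ be given, with $d_j$ and $L_j$ as before. A map $I=[l,u]:\R^d\setminus\{0\}\to\cI$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $I(c\xi)=I(\xi)$ for $c\ne0$, $\lambda_j\in I(\xi)$ for $\xi\in L_j$, and $\{u\ge q\}$ and $\{l\le q\}$ are $G_\delta$ sets for all $q\in\R$.
\item[(A2)] For each $j$, there is an $m(j)\in\{1,\dots,j\}$ such that $l\le\lambda_{m(j)}$ on $V_j\setminus\{0\}$, and $I(\xi+\eta)=I(\xi)$ for all $\xi\in L_j$ and $\eta\in V_{m(j)-1}$.
\end{itemize}
\end{definition}

\begin{theorem}[Realization]\label{real}
Let $I$ be admissible, and let $S$ be a finite union of closed intervals that contains every $I(\xi)$ and satisfies (R) for the families $\cF_j:=I(L_j)$. Then there is a system \eqref{sys} with $A\in C^\infty$, Lyapunov exponents $\lambda_j$ and Lyapunov filtration $V_j$, such that
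\[
\Sigma_\xi=I(\xi)\ \text{ for all }\xi\ne0\qquad\text{and}\qquad\SSS=S\,.
\]
If $S\subset\R$, the system can be chosen bounded, and if in addition $m(j)=j$ for all $j$, also regular.
\end{theorem}

The idea is to contract one direction very slowly, which Bohl exponents do not detect. Once this direction is small enough, we can give it any growth rate for a long time, and only nearby directions are affected. Operations of this kind, called tests, produce the Bohl intervals. Similar operations, called hidden moves, enlarge the Sacker--Sell spectrum while changing the norm of each fixed solution only by a bounded factor.

\begin{proof}
\emph{Step 1. Parameters.} After a linear change of variables, $V_j$ is spanned by the first $d_1+\dots+d_j$ unit vectors. Write $x=(x_1,\dots,x_p)$ with blocks $x_j\in\R^{d_j}$. Fix an integer $n_0\ge2$ with $n_0>|\lambda_j|$ for all finite $\lambda_j$. For $n\ge n_0$ and $\gamma\in\oR$, let $\gamma^{(n)}$ be the point of $[-n,n]$ nearest to $\gamma$, and let $J^{(n)}$ be the image of an interval $J$ under this truncation. Then $\lambda_1^{(n)}<\dots<\lambda_p^{(n)}$.

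Let $Y_j$ be the sum of the blocks $m(j),\dots,j$, and put
\[
Z_j:=\{y\in Y_j:|y|=1,\ y_j\ne0\}\,,\qquad Z_{j,n}:=\{y\in Z_j:|y_j|\ge1/n\}\,.
\]
Let $J$ be the component of $S$ containing $\lambda_j$. Lemma~\ref{approx}, followed by truncation to $J^{(n)}$, gives continuous $g_{j,n}:Z_j\to J^{(n)}$ with
\begin{equation}\label{lim}
\liminf_{n\to\infty}g_{j,n}=l\quad\text{and}\quad\limsup_{n\to\infty}g_{j,n}=u\quad\text{on }Z_j\,.
\end{equation}
Since $Z_{j,n}$ is compact, there is a $\delta_n\in(0,\frac1{4n})$ such that for all $j$,
\begin{equation}\label{mod}
|g_{j,n}(y)-g_{j,n}(v)|\le1/n\quad\text{if }v\in Z_{j,n},\ y\in Z_j,\ |y-v|\le2\delta_n\,.
\end{equation}
Put $D_n:=15n^4-\ln\delta_n$, and fix a finite $e^{-D_n}$-net in each $Z_{j,n}$.

For $h\le0$ and $|q|\le2n$, the \emph{$(h,q)$-profile} is the following continuous function $r$ on a compact time interval. It starts at $0$ and decreases with slope $-1/n$ to $h-2n^2$. It then has slope $q$ for a time $n$, which we call the \emph{fast window}. Finally, it returns to $0$ with slope $1/n$. We have $h-4n^2\le r\le0$ throughout, and $r\le h$ in the fast window.

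\smallskip\noindent\emph{Step 2. Definition of the norms.} Time is divided into consecutive stages $n=n_0,n_0+1,\dots$ of finite length. Let $\phi_j$ be continuous, with $\phi_j(0)=0$ and slope $\lambda_j^{(n)}$ in stage $n$, and let
\[
R_t(x):=\max_je^{\phi_j(t)}|x_j|\,.
\]
Stage $n$ consists of a rest, one round for each $j\in\{1,\dots,p\}$, and one hidden move for each component of $S$ that belongs to no $\cF_j$. Each of these parts begins and ends with $N_t=R_t$.

\emph{The rest.} Put $N_t:=R_t$ for at least one time unit, and until
\begin{equation}\label{rest}
t\ge nD_n\quad\text{and}\quad\phi_{j+1}(t)-\phi_j(t)\ge2D_n+n\ \text{ for all }j<p\,.
\end{equation}
These inequalities persist for the remainder of the stage.

\emph{Round $j$.} Let $m=m(j)$. The round has three phases. In the first and third, $N_t(x):=\max_ke^{\psi_k(t)}|x_k|$, where $\psi_k=\phi_k$ unless $m<k\le j$. In the first phase, each $\psi_k$ with $m<k\le j$ starts at $\phi_k$, has slope $\lambda_m^{(n)}-1/n$ until it meets $\phi_m$, and then follows $\phi_m$. The phase ends when all of them have arrived.

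The second phase consists of one \emph{test} for each point $v$ of the net in $Z_{j,n}$. With $y$ denoting the component of $x$ in $Y_j$, the test is given by
\[
N_t(x):=\max\Big\{\max_{k\notin[m,j]}e^{\phi_k(t)}|x_k|\,,\ e^{\phi_m(t)}\dist(y,\R v)\,,\ e^{\phi_m(t)+r(t)}|y|\Big\}\,.
\]
Here $r$ is the $(\ln\delta_n,\,g_{j,n}(v)-\lambda_m^{(n)})$-profile, so $r\ge-D_n$. The distance is taken in the maximum norm, so the middle term is redundant when $r=0$.

In the third phase, each $\psi_k$ with $m<k\le j$ starts at $\phi_m$, has slope $\lambda_k^{(n)}+1/n$ until it meets $\phi_k$, and then follows $\phi_k$.

\emph{The hidden move for $J$.} We fix two consecutive scalar coordinates $z_1,z_2$ of $x$, independently of $n$. If $J=\oR$, we take the first two. Otherwise, (b) or (c) holds for some $j$. In case (b), we take both from block $j$ and put $c:=\lambda_j$. In case (c), we take the last coordinate of block $j-1$ and the first of block $j$, and let $c$ be the common point. For $J\ne\oR$, we also fix numbers $q_n\in J^{(n)}$ such that every point of $J$ is the limit of a subsequence. Let $\tilde x$ be $x$ with $z_1,z_2$ replaced by $0$, and put
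\[
N_t(x):=\max\Big\{R_t(\tilde x)\,,\ \tfrac12\big|e^{\omega_1}z_1+e^{\omega_2}z_2\big|\,,\ e^{\omega_1+r}|z_1|\,,\ e^{\omega_2+r}|z_2|\Big\}\,,
\]
where $\omega_1,\omega_2,r$ are continuous functions of $t$. The second term is redundant when $r=0$. Each $\omega_k$ starts at the function $\phi_i$ of the block containing $z_k$, which we call its reference. Again there are three phases.
\begin{itemize}
\item For a time $n^2$, we have $r=0$, $\omega_2$ follows its reference, and $\omega_1$ has its reference slope minus $1/n$. Afterwards $\omega_2-\omega_1\ge n$.
\item If $J\ne\oR$, both $\omega_k$ have slope $c^{(n)}$, and $r$ is the $(0,q_n-c^{(n)})$-profile. If $J=\oR$, both $\omega_k$ have their reference slopes, and $r$ runs piecewise linearly through the values $0,-n,0,-n,0$ in total time $e^{-n}/n$. In both cases $\omega_2-\omega_1\ge n$ persists.
\item We have $r=0$, and each $\omega_k$ has its reference slope plus or minus $1/n$ until it meets its reference, which it then follows.
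\end{itemize}
The second phase lasts at most $7n^3$. Hence each $\omega_k$ stays within $n+14n^4\le D_n$ of its reference.

The norms $N_t$ depend continuously on $t$, and we take the system given by Lemma~\ref{norms}.

\smallskip\noindent\emph{Step 3. Bohl and Lyapunov exponents.} Fix $\xi\in L_i$. Let $\bar N_t$ be $N_t$ with $r$ replaced by $0$ in all hidden moves. For large $t$,
\[
\tfrac14\bar N_t(\xi)\le N_t(\xi)\le\bar N_t(\xi)\,.
\]
Indeed, only the second phase of a hidden move matters. There, the coordinates of $\xi$ satisfy either $z_2=0$ or, for large $n$, $e^{\omega_1}|z_1|\le\frac12e^{\omega_2}|z_2|$. So all exponents of $\xi$ can be computed from the continuous, piecewise affine function $f(t):=\ln\bar N_t(\xi)$.

Let $\hat y\in Z_i$ be the normalized component of $\xi$ in $Y_i$. By admissibility, $I(\pm\hat y)=I(\xi)$. We claim that for large $n$, each slope of $f$ in stage $n$ is within $1/n$ of the set
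\begin{equation}\label{slopes}
I(\xi)^{(n)}\cup\{g_{i,n}(\hat y),\,g_{i,n}(-\hat y)\}\,.
\end{equation}

\emph{Case 1. Rests, hidden moves, and rounds $j$ with $i\notin[m(j),j]$.} By \eqref{rest}, which for a rest we take from the preceding stage, the maximum defining $\bar N_t(\xi)$ is attained in block $i$. So the slope is within $1/n$ of $\lambda_i^{(n)}$, or it equals $c^{(n)}$. The latter happens only if block $i$ contains $z_1$ or $z_2$, and then $c\in I(\xi)$.

\emph{Case 2. Rounds $j$ with $m=m(j)\le i\le j$.} By (A2), we have $[\lambda_m,\lambda_i]\subset I(\xi)$. The component $y$ of $\xi$ in $Y_j$ is nonzero, and $N_t(\xi)\ge e^{\phi_m(t)-D_n}|y|$. By \eqref{rest}, the blocks below $m$ do not attain the maximum. So every slope lies in $[\lambda_m^{(n)}-1/n,\lambda_i^{(n)}+1/n]$, except possibly the slope $g_{j,n}(v)$ in a fast window. This slope occurs only if $\dist(y,\R v)\le\delta_n|y|$. In that case, one of the vectors $\pm y/|y|$ is within $2\delta_n<1/n$ of $v$. Hence $y_j\ne0$, so $i=j$, and \eqref{mod} applies.

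This proves the claim. By \eqref{lim}, all limit points of the sets \eqref{slopes} as $n\to\infty$ lie in $I(\xi)$, and therefore $\Sigma_\xi\subset I(\xi)$.

Conversely, for large $n$ we have $\hat y\in Z_{i,n}$, so some point $v$ of the net satisfies $|\hat y-v|\le e^{-D_n}$. Then $f$ has slope $g_{i,n}(v)$ on the whole fast window of the corresponding test. This window has length $n$, so \eqref{lim} and \eqref{mod} give $l(\xi),u(\xi)\in\Sigma_\xi$. Thus $\Sigma_\xi=I(\xi)$.

Finally, $\phi_i(t)/t\to\lambda_i$. In stage $n$ we have $f(t)\le\phi_i(t)+t/n+O(1)$ by \eqref{rest}, and during rests $f=\phi_i+O(1)$. Hence $\chi(\xi)=\lambda_i$.

\smallskip\noindent\emph{Step 4. $\SSS\subset S$.} We may assume that $S\ne\oR$. For a component $J$ of $S$, let $U_J$ be the sum of the blocks $j$ with $\lambda_j\in J$. Since $[\lambda_{m(j)},\lambda_j]\subset S$, each round acts within a single $U_J$, and so does each hidden move. Hence $N_t(x)$ is the maximum of the $N_t$-norms of the components of $x$ in the spaces $U_J$, and the sum $\R^d=\bigoplus U_J$ is uniform.

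For every $x\in U_J\setminus\{0\}$, the function $\ln N_t(x)$ is piecewise affine, and its slopes in stage $n$ are within $1/n$ of $J^{(n)}$. Here we use that $\omega_2-\omega_1$ is constant in the second phase of a hidden move. So $U_J$ is $\gamma$-stable for real $\gamma>\max J$ and $\gamma$-unstable for real $\gamma<\min J$. This gives an exponential dichotomy for every growth rate in $\oR\setminus S$.

\smallskip\noindent\emph{Step 5. $S\subset\SSS$.} A component $J$ that belongs to some $\cF_j$ lies in $\SB\subset\SSS$. For any other component, consider the second phase of its hidden move in stage $n$. Let $t_*$ be the midpoint of the fast window if $J\ne\oR$, and the middle zero of $r$ if $J=\oR$. Define $x$ by $\tilde x=0$ and $e^{\omega_1(t_*)}z_1=1=-e^{\omega_2(t_*)}z_2$.

If $J\ne\oR$, then $\ln N_t(x)$ has slope $q_n$ on the fast window. For $\gamma\in\R\setminus\SSS$, inequality \eqref{peak} at $t=t_*$ yields
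\[
1\le K'\big(e^{(\gamma-\alpha-q_n)n/2}+e^{(q_n-\gamma-\alpha)n/2}\big)
\]
with $K'$ independent of $n$. So no subsequence of $(q_n)$ tends to $\gamma$, and thus $J\cap\R\subset\SSS$. Now $J$ is not a single point, since it contains some $I(\xi)$ properly. As $\SSS$ is closed, $J\subset\SSS$.

If $J=\oR$, then $N_{t_*}(x)=1$, whereas $N_t(x)\le2e^{-n}$ at the two neighbouring times with $r=-n$. For large $n$, this contradicts \eqref{peak} for any given $\gamma\in\R$. Hence $\SSS=\oR$.

\smallskip\noindent\emph{Step 6. Boundedness and regularity.} If $S\subset\R$, the slopes in Step~4 are bounded, so Lemma~\ref{norms} provides a bounded system. If moreover $m(j)=j$ for all $j$, the first and third phases of the rounds are empty. Then \eqref{rest} gives $|\ln N_t(x)-\ln R_t(x)|\le2t/n$ in stage $n$, for all $x\neq0$. Comparing the volumes of the unit balls, we obtain $\frac1t\ln\det X(t)\to\sum_jd_j\lambda_j$.
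\end{proof}

\section{Complete Spectral Theorem}\label{sec5}

We now combine the two preceding sections.

\subsection{Classification of the spectra}

\begin{theorem}[Complete Spectral Theorem]\label{main}
Let $\lambda_1<\dots<\lambda_p$ be points of $\oR$, and let $d_1,\dots,d_p$ be positive integers with sum $d\ge2$. Let $\cF_1,\dots,\cF_p\subset\cI$ be nonempty, and let $S$ be a finite union of closed intervals. There is a system \eqref{sys} with Lyapunov exponents $\lambda_j$, multiplicities $d_j$, Bohl families $\cF_j$ and Sacker--Sell spectrum $S$ if and only if the following hold.
\begin{itemize}
\item[(i)] Each $\cF_j$ is analytic, and its members contain $\lambda_j$ and lie in $S$.
\item[(ii)] If $d_j=1$ and $\cF_j$ has more than one member, then $j\ge2$ and every member of $\cF_j$ contains $\lambda_{j-1}$.
\item[(iii)] Condition (R) is satisfied.
\end{itemize}
The coefficient matrix can be chosen $C^\infty$. It can be chosen bounded as well if and only if $S\subset\R$.
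\end{theorem}

\begin{proof}
\emph{Necessity.} By Lemma~\ref{basic}~(i), the map $\xi\mapsto\Sigma_\xi$ is Borel, so $\cF_j$ is analytic. The rest of (i) was noted in Section~\ref{sec2}. Statement (ii) is Lemma~\ref{basic}~(iii), and (iii) is Proposition~\ref{rigid}. For bounded systems, $\SSS\subset\R$ by Gronwall's inequality.

\emph{Sufficiency.} Following an idea of Sierpi\'nski, we first construct right-continuous surjections $\Phi_j:\R\to\cF_j$. Enumerate the intervals $[k,k+1)$, $k\in\mathbb Z$, by $\N$, and recursively split each interval $[a,b)$ into the intervals $[b-2^{1-i}(b-a),\,b-2^{-i}(b-a))$, $i\in\N$. The resulting coding map $\R\to\N^\N$ is right-continuous. It is onto, because the closure of each piece lies in its parent. Let $\Phi_j$ be its composition with a continuous surjection $\N^\N\to\cF_j$.

The preimage of an open set under $\Phi_j$ contains a right neighbourhood of each of its points. It is therefore the union of an open and a countable set. Hence preimages of closed sets are $G_\delta$ sets.

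Let $V_j$ be spanned by the first $k_j:=d_1+\dots+d_j$ unit vectors, and write $\xi=(\xi^1,\dots,\xi^d)$. If $\cF_j$ has one member, let $I$ take this value on $L_j$, and put $m(j):=j$. Otherwise $k_j\ge2$ by (ii), and for $\xi\in L_j$ we put
\[
I(\xi):=\Phi_j(\xi^{k_j-1}/\xi^{k_j})\ \text{ if }\xi^{k_j}\ne0\,,\qquad I(\xi):=\Phi_j(0)\ \text{ if }\xi^{k_j}=0\,.
\]
In this case, let $m(j):=j$ if $d_j\ge2$, and $m(j):=j-1$ if $d_j=1$.

The two coordinates used vanish on $V_{m(j)-1}$, so (i) and (ii) give (A2). The set $\R^d\setminus\{0\}$ is split into finitely many locally closed sets, on each of which the $I$-preimages of closed sets are $G_\delta$ sets. This gives (A1). Since $I(L_j)=\cF_j$, Theorem~\ref{real} provides the required system.
\end{proof}

Let $B\subset\oR$ contain all $\lambda_j$. The \emph{multiplicity} of a component of $B$ is the sum of the $d_j$ for which $\lambda_j$ lies in that component. For $B=\SB$, these numbers are the dimension jumps of the Bohl filtration of \cite{DPR}.

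\begin{corollary}[The three spectra]\label{three}
Let $\lambda_j$, $d_j$ and $S$ be as in Theorem~\ref{main}, and let $\{\lambda_1,\dots,\lambda_p\}\subset B\subset S$. There is a system \eqref{sys} with these Lyapunov exponents and multiplicities, $\SB=B$ and $\SSS=S$ if and only if the following hold.
\begin{itemize}
\item[(i)] Every component of $B$ has multiplicity at least one, and at least two if it is not closed.
\item[(ii)] Every component $J\ne\oR$ of $S$ is a component of $B$, or contains a component of $B$ of multiplicity at least two.
\end{itemize}
If $S\subset\R$, the system can be chosen bounded.
\end{corollary}

\begin{proof}
A component of $\SB$ is the union of the members of those $\cF_j$ for which it contains $\lambda_j$. If its multiplicity is one, then by Theorem~\ref{main}~(ii) it is a single Bohl interval, hence closed. This gives (i). In (R), property (a) makes $J$ a component of $\SB$, while (b) and (c) each give a component of multiplicity at least two in $J$. This gives (ii).

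Conversely, consider a component of $B$, and let $\lambda_{j_0},\dots,\lambda_{j_1}$ be the exponents in it. If its multiplicity is one, let $\cF_{j_0}$ consist of the component itself. Otherwise, put $H:=[\lambda_{j_0},\lambda_{j_1}]$ and $\cF_j:=\{H\}$ for $j_0\le j<j_1$. Let $\cF_{j_1}$ be the Borel set of all closed subintervals of the component that contain $H$. Then (b) or (c) holds with $j=j_1$. These families satisfy the conditions of Theorem~\ref{main}, and the union of their members is $B$.
\end{proof}

\begin{corollary}[Sharp Bohl Spectral Theorem]\label{count}
Let $\emptyset\ne B\subset\oR$ have $k$ components, of which $k_1$ are not closed.
\begin{itemize}
\item[(i)] $B$ is the Bohl spectrum of a system in $\R^d$ if and only if $k+k_1\le d$.
\item[(ii)] Let $S\supset B$ be a finite union of closed intervals. Let $k_2$ be the number of components $J\ne\oR$ of $S$ such that $J\cap B$ is a closed proper subset of $J$. Then $(B,S)=(\SB,\SSS)$ for a system in $\R^d$ if and only if every component of $S$ meets $B$ and
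\[
k+k_1+k_2\le d\,.
\]
\end{itemize}
If the prescribed sets are bounded, the system can be chosen bounded.
\end{corollary}

\begin{proof}
The set $J\cap B$ is closed exactly when all its components are, provided $k<\infty$. So if every component of $S$ meets $B$, then $k+k_1+k_2$ is the least total multiplicity allowed by Corollary~\ref{three}. Increasing a multiplicity preserves the conditions of that corollary. This proves (ii). For the sufficiency in (i), take $S$ to be the closure of $B$, so that $k_2=0$.
\end{proof}

For instance, $[0,1)\cup(1,2]$ is a Bohl spectrum exactly in the dimensions $d\ge4$.

\subsection{Dependence on the initial value}

Theorem~\ref{real} prescribes the whole map $\xi\mapsto\Sigma_\xi$. We show that its hypotheses are necessary for planar systems and for bounded regular systems. For general bounded systems, they are necessary up to sets of codimension at least one.

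\begin{theorem}[Bohl intervals of individual solutions]\label{pointwise}
Consider \eqref{sys} with its Lyapunov exponents and filtration.
\begin{itemize}
\item[(i)] If $d=2$, then $\xi\mapsto\Sigma_\xi$ is admissible. If the system is bounded and regular, this map is admissible with $m(j)=j$.
\item[(ii)] If the system is bounded, there is an admissible map $I$ that satisfies the hypotheses of Theorem~\ref{real} with $S=\SSS$, and there are sets $E_j\subset V_j$ of Hausdorff dimension at most $\dim V_j-1$, such that
\[
\Sigma_{\xi+\eta}=I(\xi)\quad\text{for all }\xi\in L_j\setminus E_j\text{ and }\eta\in V_{m(j)-1}\,.
\]
\end{itemize}
\end{theorem}

The proof of (ii) adapts N.A.~Izobov's observation \cite{Izo} that almost all solutions have the largest lower Lyapunov exponent.

\begin{proof}
(i) Condition (A1) is Lemma~\ref{basic}~(i). For $d=2$, only the case $j=p=2$ of (A2) needs an argument. We take $m(2)=2$ if $\cF_2$ has one member, and otherwise $m(2)=1$, using Lemma~\ref{basic}~(iii). For regular systems, apply Lemma~\ref{basic}~(ii).

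(ii) Let $\pi_j:=\liminf_{t\to\infty}\frac1t\ln\|X(t)|_{V_j}\|\le\lambda_j$, and let $m=m(j)$ be the least index with $\lambda_m\ge\pi_j$. Then $\lb\le\lambda_m$ on $V_j\setminus\{0\}$. If $m=1$, put $E_j:=\emptyset$. Otherwise, choose $\gamma$ and $\eps$ with $\lambda_{m-1}<\gamma<\gamma+\eps<\pi_j$. For large $n\in\N$, a leading right singular unit vector $w_n\in V_j$ of $X(n)|_{V_j}$ satisfies
\[
\|X(n)\xi\|\ge e^{(\gamma+\eps)n}|\langle\xi,w_n\rangle|\quad\text{for all }\xi\in V_j\,.
\]
Let $E_j$ be the set of $\xi\in V_j$ with $|\langle\xi,w_n\rangle|\le e^{-\eps n}$ for infinitely many $n$, and let $k=\dim V_j$. Within a fixed ball, the $n$-th of these slabs is covered by $O(e^{\eps n(k-1)})$ balls of radius $e^{-\eps n}$. Since $\sum_ne^{\eps n(k-1-\sigma)}<\infty$ for $\sigma>k-1$, the dimension of $E_j$ is at most $k-1$.

For $\xi\in L_j\setminus E_j$, boundedness of $A$ gives $\liminf\frac1t\ln\|X(t)\xi\|\ge\gamma$. By Lemma~\ref{basic}~(ii), the Bohl interval is then constant on $\xi+V_{m-1}$.

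Let $P_j$ be a projector of $V_j$ with kernel $V_{m-1}$, and put $I(\xi):=\Sigma_{P_j\xi}$ for $\xi\in L_j$. This map is admissible and has the stated property. Finally, $I(L_j)\subset\cF_j$. Properties (b) and (c) pass to subfamilies, so (R) holds by the second assertion of Proposition~\ref{rigid}.
\end{proof}

The exceptional sets cannot be omitted when $d\ge3$, and what happens on them is subject to metric restrictions.

\begin{example}
Write $x=(x_1,y)\in\R\times\R^2$, and let $[y]$ be the direction of $y\neq0$ in the projective line. For a Cantor set $C$ of directions, define
\[
I_C(x):=\begin{cases}
\{0\}&\text{if }y=0\,,\\
\{1\}&\text{if }y\ne0,\ [y]\notin C\,,\\
[-1,2]&\text{if }[y]\in C,\ x_1\ne0\,,\\
[-1,3]&\text{if }[y]\in C,\ x_1=0\,.
\end{cases}
\]
Suppose that a bounded system has $\Sigma_x=I_C(x)$ for all $x\ne0$. The value $\{1\}$ is taken on an open set. So in Theorem~\ref{pointwise}~(ii) we have $\lambda_{m(p)}\ge1$, and $V_{m(p)-1}$ contains the $x_1$-axis. Therefore $\{x:[y]\in C\}\subset E_p\cup V_{p-1}$. The left-hand side has Hausdorff dimension at least $2+\dim C$, which forces $\dim C=0$.

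Nevertheless, $I_C$ is realized for some $C$. Enumerate the finite binary words $s$ by $n\in\N$, parents before children, and let $\Delta_\emptyset$ be a closed arc of directions. In stage $n$, the arc $\Delta_s$ is given. Choose $v\ne0$ and $\delta\in(0,1)$ such that $\dist(y,\R v)\le\delta|y|$ implies $[y]\in\Delta_s$, and put
\[
N_t(x):=\max\big\{|x_1|,\ e^t\dist(y,\R v),\ e^{t+r(t)}|y|\big\}\,.
\]
Here $r=0$ for a time $n$. Then $r$ has, in turn, slope $-1/n$ until $r=\ln\delta$, slope $-2$ until $t+r=-3n$, slope $2$ until $t+r=0$, slope $1$ until $r=\ln\delta$, and slope $1/n$ until $r=0$. Let $\Delta_{s0},\Delta_{s1}$ be disjoint closed arcs of length at most $1/n$ on which $\dist(y,\R v)\le e^{\min r}|y|$. The directions lying in infinitely many arcs form a Cantor set $C$, and Lemma~\ref{norms} gives a bounded system.

If $[y]\notin\Delta_s$, all slopes of $\ln N_t(0,y)$ in stage $n$ are within $1/n$ of $1$. This gives $\Sigma_x=\{1\}$ for $[y]\notin C$. If $[y]\in C\cap\Delta_s$, then $N_t(0,y)=e^{t+r}|y|$ in stage $n$. Apart from slopes near $1$, the function $t+r$ has the slopes $-1$, $3$ and $2$. The slopes $-1$ and $2$ each occur for a time at least $n$ while $t+r\ge0$. The slope $3$ occurs for a time $n$, and only while $t+r\le0$. So if $x_1\ne0$, the slope $3$ is masked by the term $|x_1|$ up to a bounded error. Hence $\Sigma_x=I_C(x)$ for all $x\neq0$.

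Any two Cantor sets of directions are related by a homeomorphism of the projective line. So, in contrast to the result of \cite{BK94} for $\ub$ alone, the realizability of $I_C$ is not decided by the topology of $C$.
\end{example}

\section{Coincidence of the Bohl and Sacker--Sell spectrum}\label{sec6}

We first determine when coincidence can be read off from the Bohl spectrum alone.

\begin{corollary}
Let $B$ be the Bohl spectrum of a bounded system in $\R^d$. Then all bounded systems in $\R^d$ with Bohl spectrum $B$ satisfy $\SSS=B$ if and only if $B$ has $d$ components.
\end{corollary}

\begin{proof}
We use Corollary~\ref{count}. If $k=d$, then $k_1=k_2=0$, so $\SSS=B$. If $k<d$, let $S\ne B$ be a bounded closed interval containing $B$. Then either $k_1>0$ and $k_2=0$, or $k_1=0$ and $k_2=1$. In both cases the pair $(B,S)$ occurs.
\end{proof}

In general, the set on which the spectra coincide can be an arbitrary analytic set, even along a line of systems that differ by vanishing perturbations.

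\begin{theorem}[Coincidence sets]\label{analytic}
Let $Z\subset\R$ be analytic. Then there are bounded measurable $A,Q:\R_0^+\to\R^{2\times2}$ with $\lim_{t\to\infty}Q(t)=0$ such that for all $\mu\in\R$, the system $\dot x=(A(t)+\mu Q(t))x$ satisfies
\[
\SSS=[0,1]\qquad\text{and}\qquad\SB=\begin{cases}[0,1]&\text{if }\mu\in Z\,,\\ \{0\}&\text{if }\mu\notin Z\,.\end{cases}
\]
\end{theorem}

\begin{proof}
If $Z=\emptyset$, use Corollary~\ref{count} and $Q=0$. Otherwise $Z=h(\N^\N)$ with $h$ continuous.

\noindent\emph{Step 1. A tree of intervals.} Enumerate the finite sequences $s$ of positive integers bijectively by $n=n(s)\in\N$. Let $H_s\subset\R$ be the closed convex hull of $\{h(\sigma):\sigma\text{ extends }s\}$, with endpoints $a_s\le b_s$ in $\oR$. With $\kappa:=n\ln(e^n+2)$ and $e^{-\infty}:=0$, put
\[
k_s(\mu):=e^n+1+e^{\kappa(\mu-b_s)}+e^{\kappa(a_s-\mu)}\,.
\]
Then $k_s\ge e^n+1$, and
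\begin{equation}\label{ks}
k_s(\mu)\le e^n+3\ \text{ if }\mu\in H_s\,,\qquad k_s(\mu)\ge2e^n+3\ \text{ if }\dist(\mu,H_s)\ge1/n\,.
\end{equation}

We choose intervals $\Delta_s=(v_s,v_s+\delta_s]$ recursively, starting with $(0,1]$. Put $w_s(\theta):=\delta_s/(\theta-v_s)$, so that $\Delta_s=\{w_s\ge1\}$. The intervals $\Delta_{si}$, $i\in\N$, are chosen with pairwise disjoint closures in the open interval $\{e^n+1<w_s<e^n+2\}$. The set $\Gamma_s:=\{w_s\ge e^n+3\}$ lies in $\Delta_s$ and misses all $\Delta_{si}$. Hence the sets $\Gamma_s$ are pairwise disjoint.

\noindent\emph{Step 2. The system.} Let
\[
G_s(\mu):=\begin{pmatrix}1&0\\k_s(\mu)&1\end{pmatrix}\begin{pmatrix}v_s&-1\\\delta_s&0\end{pmatrix}.
\]
This is a finite product of factors $\exp(M+\mu M')$, with real matrices $M,M'$ independent of $\mu$. For the second matrix, whose determinant is positive, this follows from the polar decomposition. The first is a product of at most three matrices of the form
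\[
\begin{pmatrix}1&0\\ce^{\kappa'\mu}&1\end{pmatrix}
=\begin{pmatrix}1&0\\0&e^{\kappa'\mu}\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&0\\0&e^{-\kappa'\mu}\end{pmatrix}.
\]
A factor $\exp(M+\mu M')$ is the transition matrix for $A=M/T$ and $Q=M'/T$ over a time $T$. We say that it is produced \emph{slowly} if $T\ge n$ and $\|M\|,\|M'\|\le T/n$.

In stage $n=n(s)$, we first produce $G_s(\mu)$ slowly. Then we take $A=\diag(1,0)$ and $Q=0$ on a fast window of length $n$. Finally, we produce $\diag(e^{-n},1)$ and then $G_s(\mu)^{-1}$ slowly. The fundamental matrix is thus the identity at the start of each stage, and $Q(t)\to0$.

Let $a$ be the indicator function of the fast windows. Then $A+\mu Q-\diag(a,0)\to0$ as $t\to\infty$. By the roughness of exponential dichotomies on a half line \cite[Lecture~4]{Cop}, our system has the same Sacker--Sell spectrum as $\diag(a,0)$. This spectrum is $[0,1]$, since $a$ takes each of the values $0$ and $1$ on arbitrarily long intervals.

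\noindent\emph{Step 3. The Bohl spectrum.} Fix $\mu$ and $\xi\ne0$, and put $f(t):=\ln|X(t)\xi|$. Outside the fast windows, the derivative of $f$ tends to $0$. In the fast window of $s$, we have
\[
|X(t)\xi|=\max\{e^\tau|x|,|y|\}\,,\qquad\text{where }(x,y):=G_s(\mu)\xi\,,
\]
and $\tau\in[0,n]$ is the time since the start of the window. Hence $0\in\Sigma_\xi\subset[0,1]$.

Say that $s$ \emph{hits} $\xi$ if $|y|<e^n|x|$. If it does not, $f$ is constant on the fast window. So $\Sigma_\xi=\{0\}$ unless $\xi$ is hit infinitely often. The vector $(0,1)$ is never hit, since $y/x=k_s(\mu)>e^n$. For $\xi=(1,\theta)$, we have $x=0$ if $\theta=v_s$, and otherwise
\[
y/x=k_s(\mu)-w_s(\theta)\,.
\]
So if $s$ hits $(1,\theta)$, then $\theta\in\Delta_s$. By \eqref{ks}, we even have $\theta\in\Gamma_s$ unless $\dist(\mu,H_s)<1/n(s)$.

Suppose that $(1,\theta)$ is hit infinitely often. The sequences $s$ that hit it are initial segments of a single $\sigma\in\N^\N$, and $\theta\in\Gamma_s$ for at most one of them. Along $\sigma$, the intervals $H_s$ shrink to $h(\sigma)$, so $\mu=h(\sigma)\in Z$. This proves $\SB=\{0\}$ for $\mu\notin Z$.

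Now let $\mu=h(\sigma)$. There is a point $\theta$ that lies in $\Delta_s$ for all initial segments $s$ of $\sigma$. For these $s$ and $\xi=(1,\theta)$, both $k_s(\mu)$ and $w_s(\theta)$ lie in $[e^n+1,e^n+3]$, so $|y|\le2|x|$. Thus $f$ increases by at least $n-\ln2$ on the fast window, and $\Sigma_\xi=[0,1]$.
\end{proof}

\begin{corollary}[No Borel criterion]
For every $d\ge2$, the set of $A\in L^\infty(\R_0^+,\R^{d\times d})$ with $\SB=\SSS$ is not a Borel set. Neither is the set of $A$ with $\SB\subset(-\infty,0)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{analytic} to an analytic set $Z$ that is not Borel, and append $d-2$ equations $\dot x_i=0$. This changes neither spectrum. For the Bohl spectrum, note that each increment of $\max\{f,\mathrm{const}\}$ lies between $0$ and the corresponding increment of $f$. The resulting map $\R\to L^\infty$ is continuous, and the preimage of the first set is $Z$. After subtracting $\frac12$ times the identity from the coefficients, the preimage of the second set is $\R\setminus Z$.
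\end{proof}

In particular, coincidence cannot be characterized by countably many equations or inequalities between numbers obtained from the transition matrices $X(t)X(s)^{-1}$ by continuous operations and countable suprema, infima and limits.

\end{document}
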